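\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\q}{\mathfrak q}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[The linearized Monge--Amp\`ere operator]{The Calder\'on Problem for the Linearized Monge--Amp\`ere Operator: Nonuniqueness for Rough Backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether the Dirichlet-to-Neumann map of the equation
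\[
\Div\bigl((\cof D^2\Phi)\nabla u\bigr)=0
\]
determines the Hessian of the convex background $\Phi$. We prove that in every dimension $n\ge3$ uniqueness fails for strictly convex backgrounds which belong to $W^{2,1}$ and to $C^{1,\alpha}$ for all $\alpha<1$, and which are smooth away from one ellipsoid. The measurements are taken on the whole boundary, and the two backgrounds differ by a smooth function. The examples come in infinite-dimensional families and approximate every smooth uniformly convex function.

The proof cancels a given interior perturbation in infinitely many steps. In each step, small inclusions allow us to prescribe all low-frequency entries of the Dirichlet-to-Neumann map, and a layer with nearly polyhedral level sets suppresses the remaining ones. The ellipticity of the examples degenerates at the ellipsoid.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

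Let $\Omega\subset\R^n$ be a bounded smooth convex domain. Linearizing the Monge--Amp\`ere equation $\det D^2\Phi=f$ at a convex solution leads to the conductivity equation
\begin{equation}\label{eq:lin}
\Div(\C_\Phi\nabla u)=0\quad\text{in }\Omega,\qquad \C_\Phi=\cof D^2\Phi .
\end{equation}
Uhlmann and Zimmermann \cite{UZ} reduced the recovery of $f$ from local boundary measurements to the Calder\'on problem for \eqref{eq:lin}. They observed that this problem has no diffeomorphism gauge, because $\C_\Phi$ is divergence free, and they obtained uniqueness in the plane and in the real-analytic category. For $n\ge3$ they left the problem open for $C^{k,\alpha}$ and for rougher backgrounds. The smooth case now follows from the recent solution of the anisotropic Calder\'on problem \cite{OAI1}. This article is concerned with the other end of their question:

\medskip
\emph{Do the boundary measurements for \eqref{eq:lin} determine $D^2\Phi$ if $n\ge3$ and $\Phi$ is rough?}
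\medskip

We show that the answer is negative, even if $\nabla\Phi$ is H\"older continuous of every order below one.

\subsection{Main results}

Suppose that $\Phi$ is convex, that it is smooth with positive definite Hessian near $\partial\Omega$, and that $\C_\Phi\in L^1(\Omega)$. The Dirichlet-to-Neumann (DN) map $\Lambda_\Phi\colon H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ is the symmetric operator determined by
\begin{equation}\label{eq:DN}
\langle\Lambda_\Phi\phi,\phi\rangle=\inf\Bigl\{\int_\Omega\C_\Phi\nabla u\cdot\nabla u\,dx\,;\ u\in\mathrm{Lip}(\overline\Omega),\ u|_{\partial\Omega}=\phi\Bigr\}
\end{equation}
for Lipschitz $\phi$. If $\C_\Phi$ is uniformly elliptic, this is the usual conormal DN map.

\begin{theorem}[Nonuniqueness]\label{thm:main}
Let $n\ge3$, let $\Phi_0\in C^\infty(\overline\Omega)$ be uniformly convex, let $B\Subset\Omega$ be a ball, and let $0<\alpha<1$ and $\varepsilon>0$. There exist a solid ellipsoid $D\Subset B$ and a strictly convex function $\Phi$, with $\Phi=\Phi_0$ outside $B$ and $\|\Phi-\Phi_0\|_{C^{1,\alpha}(\overline\Omega)}<\varepsilon$, such that the following assertions hold.
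\begin{enumerate}[(i)]
\item $\Phi$ is smooth with positive definite Hessian on $\overline\Omega\setminus\partial D$. It belongs to $W^{2,1}(\Omega)$, and
\begin{equation}\label{eq:modulus}
|\nabla\Phi(x)-\nabla\Phi(y)|\le C|x-y|\exp\Bigl(C\bigl|\log|x-y|\bigr|^{9/10}\Bigr).
\end{equation}
In particular, $\Phi\in C^{1,\beta}(\overline\Omega)$ for all $\beta<1$. The matrix $\C_\Phi$ is integrable and divergence free in $\Omega$, and the Monge--Amp\`ere measure of $\Phi$ is $\det D^2\Phi\,dx$.
\item There are a ball $B_*\Subset D$ and $\delta_*>0$ with the following property. For every $\varphi_0\in C_c^\infty(B_*)$ with $\|\varphi_0\|_{C^2}\le\delta_*$ there is $\varphi\in C^\infty(\R^n)$, supported in $\overline D$ and equal to $\varphi_0$ in $B_*$, such that $\Phi+\varphi$ is strictly convex, satisfies \textup{(i)}, and
\[
\Lambda_{\Phi+\varphi}=\Lambda_\Phi .
\]
Moreover, $\|\varphi-\varphi_0\|_{C^m}\le C_m\|\varphi_0\|_{C^2}$ for every $m$.
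\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:source}
If $\varphi_0\neq0$ in Theorem~\ref{thm:main}, then $\Phi$ and $\Phi+\varphi$ are Alexandrov solutions for two different $L^1$ sources, which are positive and smooth off $\partial D$. The two solutions agree near $\partial\Omega$ and have the same linearized DN map. Their cofactor matrices are not related by any boundary-fixing bi-Lipschitz change of variables.
\end{corollary}

For comparison we record the smooth case. It is an immediate consequence of \cite{OAI1} and \cite{UZ}, and we do not claim it as new.

\begin{proposition}\label{prop:smooth}
If $n\ge3$ and $\Phi_1,\Phi_2\in C^\infty(\overline\Omega)$ are uniformly convex with $\Lambda_{\Phi_1}=\Lambda_{\Phi_2}$, then $D^2\Phi_1=D^2\Phi_2$.
\end{proposition}

\begin{remark}[Scope]
In Theorem~\ref{thm:main} the Hessian is neither bounded nor bounded away from zero near $\partial D$. The theorem therefore answers the question of \cite{UZ} for rough backgrounds, in every H\"older class below $W^{2,\infty}$. It does not decide the question for uniformly convex backgrounds in $W^{2,\infty}$ or $C^{2,\alpha}$.
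\end{remark}

The proof has three parts. First, we construct a thin \emph{filtering layer} with mesh size $h$ and contrast parameter $\kappa$. Up to an error of order $\exp(-c/(h\sqrt\kappa))$, the solutions it lets through behave as if they had frequency $1/h$.

Second, we insert exponentially small \emph{inclusions} inside the filter. At a flat background, the linearized DN map only produces the local forms $\int\varphi\,D^2u:D^2v$. With the inclusions present, it produces any symmetric form that annihilates affine functions, up to frequency $1/h$, at a cost of roughly $\exp(C/h)$.

Third, we alternate the two constructions. Each layer cancels the discrepancy left by the previous ones, up to an error which is much smaller than the inverse cost of the next layer. In this outline we have suppressed logarithms and the dependence on the thickness of the layers.

\subsection{Relation to earlier work}

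The inverse source problem for the Monge--Amp\`ere equation was solved in the plane by Liimatainen and Lin \cite{LL}, and from large data in all dimensions by C\^arstea and Ghosh \cite{CG}. Uhlmann and Zimmermann \cite{UZ2} showed that large data determine a nonnegative $L^1$ source. By Corollary~\ref{cor:source}, the DN map of the linearized equation at a single background does not.

Smooth anisotropic conductivities are determined up to a diffeomorphism \cite{OAI1,CFKU}. Bounded measurable scalar conductivities in three dimensions are not determined \cite{OAI2}. Singular conductivities which cloak a region were found by Greenleaf, Lassas and Uhlmann \cite{GLU}, and the planar borderline was studied in \cite{ALP}.

These counterexamples do not apply to \eqref{eq:lin}. A divergence-free scalar conductivity is constant, and no nontrivial boundary-fixing change of variables relates two cofactor matrices. Moreover, affine functions solve \eqref{eq:lin} for every $\Phi$, so that no region is shielded from the current. Finally, in the plane every symmetric divergence-free matrix is a cofactor Hessian, whereas for $n\ge3$ this is a strong nonlinear constraint.

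Several ideas used below are borrowed. Playing the cost of controlling low modes against the decay of high modes is the strategy of Lebeau and Robbiano \cite{LR}. Spectral gaps produced by weakly coupled cells are familiar for high-contrast media \cite{HL}. Small inclusions are described by polarization tensors, as in \cite{AK}. As in \cite{GLU,ALP}, the degeneracy serves to make a thin shell conformally very long.

\subsection{Structure of the article}

Section~\ref{sec:forms} collects facts about Dirichlet forms. The filtering layers are built in Section~\ref{sec:filter} and the inclusions in Section~\ref{sec:incl}. Section~\ref{sec:step} carries out one cancellation step, and Section~\ref{sec:proof} proves the main results.

\medskip
\noindent\textbf{Notation.} We write $B_R=B(0,R)$. A function $\Phi$ is \emph{regular} on a set if it is smooth with positive definite Hessian near the closure of that set. It is \emph{flat} where it equals $|x|^2/2$. We put
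\[
\E_\Phi(u,v;U)=\int_U\C_\Phi\nabla u\cdot\nabla v\,dx,\qquad \E_\Phi(u;U)=\E_\Phi(u,u;U).
\]
A \emph{solution} is a real solution of \eqref{eq:lin}. For regular $\Phi$, the Piola identity $\Div\C_\Phi=0$ shows that affine functions are solutions, and solutions obey the maximum principle.

A \emph{kernel} is a finite sum $E(x,y)=\sum c_{ab}u_a(x)u_b(y)$ of products of solutions, with real $c_{ab}=c_{ba}$. For a symmetric bilinear form $e$ we set $e(E)=\sum c_{ab}e(u_a,u_b)$, and we write
\[
\Theta E(x)=\sum c_{ab}\,D^2u_a(x):D^2u_b(x).
\]
Any estimate between supremum norms that holds for all solutions may be applied to a kernel in each variable separately. Until Section~\ref{sec:proof}, the positive constants $c,C$ depend only on $n$.

\section{The Dirichlet form and its perturbations}\label{sec:forms}

Let $Q^U_\Phi$ be the quadratic form \eqref{eq:DN} for the domain $U$, and let $Q^R_\Phi=Q_\Phi^{B_R}$. If $\Phi$ is regular on $B_R$, then $Q^R_\Phi(\phi)$ is the energy of the solution with trace $\phi$.

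\begin{lemma}[Enlarging the domain]\label{lem:glue}
Let $\Phi_1,\Phi_2$ be regular on $B_R\Subset U$ and equal in $U\setminus B_R$. If $|Q^R_{\Phi_1}-Q^R_{\Phi_2}|\le\delta Q^R_{\Phi_2}$, then $|Q^U_{\Phi_1}-Q^U_{\Phi_2}|\le\delta Q^U_{\Phi_2}$.
\end{lemma}

\begin{proof}
Minimizing first in $B_R$, we see that $Q^U_{\Phi_i}(\phi)$ is the infimum of $Q^R_{\Phi_i}(u|_{\partial B_R})+\E_{\Phi_i}(u;U\setminus B_R)$ over the admissible $u$. The second term does not depend on $i$.
\end{proof}

Let $\Phi$ be regular on $B_R$ and let $R'<R$. For a symmetric form $\beta$, defined on $H^1(B_R)$ or only on solutions, let $\|\beta\|$ be the best constant in
\begin{equation}\label{eq:norm}
|\beta(u,v)|\le\|\beta\|\,\E_\Phi(u;B_{R'})^{1/2}\E_\Phi(v;B_{R'})^{1/2}.
\end{equation}
If $\beta$ is defined on $H^1(B_R)$ and $\|\beta\|\le1/2$, we define a form $T(\beta)$ on solutions by
\[
T(\beta)(u,u)=\min_{w\in H^1_0(B_R)}\bigl[\E_\Phi(u+w;B_R)+\beta(u+w,u+w)\bigr]-\E_\Phi(u;B_R).
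\]
This is the change of the DN form caused by adding $\beta$ to the energy.

\begin{lemma}[Perturbation of the DN form]\label{lem:pert}
One has $\|T(\beta)\|\le2\|\beta\|$ and
\[
\bigl\|(T(\beta)-\beta)-(T(\beta')-\beta')\bigr\|\le C\max(\|\beta\|,\|\beta'\|)\,\|\beta-\beta'\| .
\]
If $\beta$ annihilates affine functions, then so does $T(\beta)$.
\end{lemma}

\begin{proof}
Equip vector fields with the inner product given by $\C_\Phi$. Write $\beta(u,v)=\langle S\nabla u,\nabla v\rangle$, where $S$ is a self-adjoint operator on $L^2(B_{R'})$ of norm $\|\beta\|$ which vanishes on the orthogonal complement of the gradients. Let $\Gamma$ be the compression to $L^2(B_{R'})$ of the orthogonal projection onto $\nabla H^1_0(B_R)$. The Euler--Lagrange equation gives
\[
T(\beta)(u,v)=\langle S(1+\Gamma S)^{-1}\nabla u,\nabla v\rangle .
\]
Since $\|\Gamma\|\le1$, all claims follow from the Neumann series.
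\end{proof}

For $\varphi\in C_c^\infty(\R^n)$, the matrix
\[
S_\varphi=\cof(I+D^2\varphi)-I
\]
is symmetric, compactly supported and divergence free. It is a polynomial in $D^2\varphi$ with linear part $(\Delta\varphi)I-D^2\varphi$. If $u,v$ are harmonic, then $\Delta(\nabla u\cdot\nabla v)=2D^2u:D^2v$ and $\sum\partial_i\partial_j(\partial_iu\,\partial_jv)=D^2u:D^2v$. Hence, for $u,v$ harmonic near $\supp\varphi$,
\begin{equation}\label{eq:firstvar}
\int\bigl((\Delta\varphi)I-D^2\varphi\bigr)\nabla u\cdot\nabla v\,dx=\int\varphi\,D^2u:D^2v\,dx .
\end{equation}

\section{Filtering layers}\label{sec:filter}

In Sections~\ref{sec:filter} and~\ref{sec:step} we fix parameters and radii
\begin{equation}\label{eq:param}
0<\kappa\le\ell^{10},\qquad0<h\le\kappa^{10},\qquad\varrho_i=\varrho_0+i\ell\in[\tfrac12,1]\quad(0\le i\le10),
\end{equation}
where $\ell>0$ is smaller than a constant depending on $n$. We write $\|u\|_i$ for the supremum of $|u|$ on $B_{\varrho_i}$, and $\|E\|_i$ for the supremum of $|E|$ on $B_{\varrho_i}\times B_{\varrho_i}$.

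\begin{proposition}[Filter]\label{prop:filter}
There is a smooth function $\Psi^{\mathrm f}$, supported in $\{\varrho_5\le|x|\le\varrho_8\}$, such that $|x|^2/2+\Psi^{\mathrm f}$ is regular,
\begin{equation}\label{eq:filterbounds}
|\nabla\Psi^{\mathrm f}|\le Ch/\kappa,\qquad|D^2\Psi^{\mathrm f}|\le C\kappa^{-4},
\end{equation}
and the following holds. If $\Phi$ is regular on $B_{\varrho_{10}}$ and equals $|x|^2/2+\Psi^{\mathrm f}$ for $|x|\ge\varrho_2$, then every solution in $B_{\varrho_{10}}$ satisfies
\begin{equation}\label{eq:key}
\|u\|_4\le e^{C/h}\|u\|_3+e^{-c\ell/(h\sqrt\kappa)}\|u\|_9 .
\end{equation}
\end{proposition}

The constants do not depend on $\Phi$ in $B_{\varrho_2}$. This is essential for the iteration.

\subsection{Coordinates given by support functions}

In this section $\nabla$ denotes the covariant derivative on the unit sphere whenever it acts on functions of $\theta\in S^{n-1}$. Let $H(s,\theta)$ be smooth and positive, with
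\[
H_s>0,\qquad H_{ss}<0,\qquad\A:=\nabla^2H+HI>0 .
\]
Then $H(s,\cdot)$ is the support function of an increasing family of smooth convex bodies, whose boundaries are parametrized by $x=H\theta+\nabla H$. Define $\Phi(x)=s$. We have
\[
dx=(H_s\theta+\nabla H_s)\,ds+\A\,d\theta,\qquad p:=\nabla_x\Phi=\theta/H_s .
\]
It follows that the Hessian of $\Phi$ is the positive quadratic form
\begin{equation}\label{eq:hess}
dx\cdot dp=H_s^{-1}\bigl(-H_{ss}\,ds^2+\A\,d\theta\cdot d\theta\bigr).
\end{equation}
The measure $\det D^2\Phi\,dx$ equals $H_s^{-n-1}(-H_{ss})\,ds\,d\theta$. Since $\C_\Phi=\det D^2\Phi\,(D^2\Phi)^{-1}$, the energy is
\begin{equation}\label{eq:energy}
\iint H_s^{-n}\bigl(u_s^2+(-H_{ss})\,\A^{-1}\nabla u\cdot\nabla u\bigr)\,ds\,d\theta .
\end{equation}
The flat function corresponds to $H=\sqrt{2s}$.

\subsection{A convex body with a spectral gap}

Let $z_1,\dots,z_J$ be a maximal $h$-separated subset of $S^{n-1}$, with Voronoi cells $V_i$. Then $V_i$ contains the geodesic ball of radius $h/2$ about $z_i$ and lies in the ball of radius $h$. In the gnomonic chart centered at $z_i$, the cell is convex, and we define its \emph{core} by $V_i'=(1-10\kappa)V_i$. Let $c_i(u)$ be the mean of $u$ over $V_i'$.

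The function $H_P(\theta)=\max_i\theta\cdot z_i$ satisfies $|H_P-1|\le Ch^2$ and $|\nabla H_P|\le Ch$. Let $\overline H$ be the average of $H_P(O\theta)$ over $O\in SO(n)$, with respect to a standard mollifier supported in $\|O-I\|\le\kappa h$. Put
\[
H_K=(1-\kappa)\overline H+\kappa,\qquad\psi=H_K-1,\qquad\A_K=\nabla^2H_K+H_KI .
\]
The function $\overline H$ is a smooth support function with $|\nabla^2\overline H|\le C/\kappa$. Near $V_i'$ it equals $\theta\cdot\bar z_i$, where $|\bar z_i-z_i|\le\kappa h$. Therefore
\begin{equation}\label{eq:K}
|\psi|\le Ch^2,\quad|\nabla\psi|\le Ch,\quad\kappa I\le\A_K\le C\kappa^{-1}I,\quad\A_K=\kappa I\ \text{ on }V_i' .
\end{equation}
Let $0=\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of the form
\[
\q(u)=\int H_K^{1-n}\A_K^{-1}\nabla u\cdot\nabla u\,d\theta\qquad\text{in }L^2(H_K^{-n}d\theta).
\]
This weighted $L^2$ norm is uniformly equivalent to the usual one, and in this section we write $\|\cdot\|$ for either.

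\begin{lemma}[Spectral gap]\label{lem:gap}
One has
\begin{equation}\label{eq:poinc}
\Bigl\|u-\sum_ic_i(u)1_{V_i}\Bigr\|^2\le C\kappa h^2\,\q(u).
\end{equation}
Moreover, $\lambda_J\le Ch^{-2}$ and $\lambda_{J+1}\ge c\,\kappa^{-1}h^{-2}$.
\end{lemma}

\begin{proof}
Let $\q_i$ be the part of $\q(u)$ coming from $V_i$. The Poincar\'e inequality on the convex core and \eqref{eq:K} give $\int_{V_i'}|u-c_i(u)|^2\le C\kappa h^2\q_i$. Integration along rays in the chart gives
\[
\int_{V_i}|u(y)-u((1-10\kappa)y)|^2\,dy\le C\kappa^2h^2\int_{V_i}|\nabla u|^2\le C\kappa h^2\q_i .
\]
These two estimates prove \eqref{eq:poinc}. The bound for $\lambda_{J+1}$ follows by the min--max principle.

The map $X=H_K\theta+\nabla H_K$ satisfies $dX=\A_K$ and $|X-\theta|\le Ch$, and $|X-z_i|\le3\kappa h$ on $V_i'$. Take $\omega_i\in C_c^\infty(B(z_i,h/3))$ equal to one on $B(z_i,h/4)$, with gradient bounded by $C/h$. Put $w=\sum a_i\,\omega_i\circ X$. Then $w=a_i$ on $V_i'$, so $\|w\|^2\ge ch^{n-1}\sum a_i^2$. Since $|V_i\setminus V_i'|\le C\kappa h^{n-1}$, we also have
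\[
\q(w)\le Ch^{-2}\sum_ia_i^2\int_{|\theta-z_i|\le Ch}\tr\A_K\,d\theta\le Ch^{n-3}\sum_ia_i^2 .
\]
Hence $\lambda_J\le Ch^{-2}$.
\end{proof}

\subsection{Construction of the layer}

Set
\[
\tau=\kappa h,\quad\tau'=\kappa^2\tau,\quad s_0=\varrho_5^2/2,\quad s_3=\varrho_8^2/2,\quad s_1=s_0+\tau,\quad s_2=s_3-\tau,
\]
so that $s_2-s_1\ge\ell$. Let $I_0=[s_0,s_0+\tau']$ and $I_1=[s_1-\tau',s_1]$.

Choose a smooth function $\chi$ which vanishes outside $[s_0,s_3]$, equals one on $[s_1,s_2]$, and is symmetric about the midpoint of these intervals. On $[s_0,s_1]$ we let $\chi''$ be a standard nonnegative symmetric bump on $I_0$ minus its translate to $I_1$. With $m=|\chi''|$ we then have
\[
|\chi'|\le\frac C\tau,\qquad m\le\frac{C}{\tau\tau'},\qquad\int_{I_0}m=\int_{I_1}m\asymp\frac1\tau .
\]
Furthermore, $\chi\le C\kappa^2$ on $I_0$, $1-\chi\le C\kappa^2$ on $I_1$, and $\chi(s_0+\tau/2)=1/2$.

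Let $A$ be a large constant depending on $n$. Let $\gamma_1\ge0$ be a symmetric bump in $(s_1,s_2)$ with $\int\gamma_1=Ah^2\int m$ and $\gamma_1\le Ch/(\kappa\ell)$. By symmetry, the equation $\gamma''=\gamma_1-Ah^2m$ has a solution supported in $[s_0,s_3]$, and $|\gamma|+|\gamma'|\le Ch/\kappa$. We define
\[
a(s)=\sqrt{2s}+\gamma(s),\qquad H(s,\theta)=a(s)\bigl(1+\chi(s)\psi(\theta)\bigr).
\]
Then $\A=a\,((1-\chi)I+\chi\A_K)\ge c\kappa I$ and
\[
-H_{ss}=\bigl((2s)^{-3/2}-\gamma_1+Ah^2m\bigr)(1+\chi\psi)-2a'\chi'\psi-a\chi''\psi .
\]
By \eqref{eq:param} and \eqref{eq:K}, for $A$ large and $\ell$ small,
\begin{equation}\label{eq:Hbounds}
\begin{gathered}
-H_{ss}\asymp1+h^2m,\qquad|\nabla H_{ss}|\le Ch^{-1}(1+h^2m),\qquad|\nabla H_s|\le C/\kappa,\\
|H-\sqrt{2s}|+|H_s-(2s)^{-1/2}|+|\nabla H|\le Ch/\kappa .
\end{gathered}
\end{equation}
Thus $H$ defines a regular function $|x|^2/2+\Psi^{\mathrm f}$, which is flat for $s\notin[s_0,s_3]$.

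The first bound in \eqref{eq:filterbounds} follows from $p=\theta/H_s$. For the second one, note that $|ds|\le C|dx|$ and $|\A\,d\theta|\le C\kappa^{-1}|dx|$. Now use \eqref{eq:hess} together with $h^2m\le C\kappa^{-4}$ and $\A\ge c\kappa I$.

\begin{proof}[Proof of \eqref{eq:key}]
We may assume $\|u\|_9=1$. Let $\epsilon=\exp(-c\ell/(h\sqrt\kappa))$ with $c$ small. Let $\E$ be the energy of $u$ in the whole region enclosed by $\{s=s_1\}$. Let $P$ be the projection onto the first $J$ eigenfunctions of $\q$, and put
\[
N^2=\|Pu(s_1)\|^2+\tau\epsilon .
\]

\medskip\noindent\textbf{Step 1: Energy bound.} We claim that
\begin{equation}\label{eq:Ebound}
\E\le CN^2/\tau .
\end{equation}
On $[s_1,s_2]$ we have $H=aH_K$, and \eqref{eq:energy} separates. The eigenfunction coefficients of $u$ satisfy
\[
(a'^{-n}u_k')'=\sigma\lambda_ku_k,\qquad\sigma=-a'^{-n}a''/a\asymp1 .
\]
The function $F_k=a'^{-n}u_ku_k'$ obeys $F_k'\ge c\sqrt{\lambda_k}\,|F_k|$. If $F_k(s_1)>0$, then $F_k$ grows exponentially, and integrating $u_ku_k'$ gives
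\[
F_k(s_1)\le C\ell^{-1}e^{-c\ell\sqrt{\lambda_k}}u_k(s_2)^2 .
\]
By Lemma~\ref{lem:gap}, $\sum_{k>J}F_k(s_1)\le\epsilon$.

For the low modes, let $\phi=\zeta(s)Pu(s_1)$, where $\zeta$ increases linearly from $0$ at $s_0+\tau/2$ to $1$ at $s_1$. On this interval $\A\ge c\A_K$. Hence the energy of $\phi$ is at most
\[
C\bigl(\tau^{-1}+(\tau+h^2/\tau)\lambda_J\bigr)N^2\le CN^2/\tau .
\]
By Green's formula, $\E=\sum_kF_k(s_1)$, and $\sum_{k\le J}F_k(s_1)$ is the energy pairing of $u$ with $\phi$. Thus $\E\le C\E^{1/2}\tau^{-1/2}N+\epsilon$, which proves \eqref{eq:Ebound}.

\medskip\noindent\textbf{Step 2: The traces on $I_0$ and $I_1$.} By \eqref{eq:Ebound},
\begin{equation}\label{eq:osc}
\|u(s)-u(s')\|\le C\kappa N\qquad\text{if }s,s'\in I_0\text{ or }s,s'\in I_1 .
\end{equation}
On $I_1$ we have $\A\le C\A_K$, and $\int_{I_1}h^2m\asymp h^2/\tau$. So $\q(u(s))\le Ch^{-2}N^2$ for some $s\in I_1$. By \eqref{eq:poinc} and \eqref{eq:osc}, there are numbers $c_i$ such that
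\begin{equation}\label{eq:pc}
\Bigl\|u(s_1)-\sum c_i1_{V_i}\Bigr\|\le C\sqrt\kappa\,N .
\end{equation}
Put $Z^2=h^{n-1}\sum c_i^2$. Then $\|Pu(s_1)\|\le CZ+C\sqrt\kappa N$.

On $I_0$ we have $\A=a(I+O(\kappa))$. In the same way, $\|\nabla u(s)\|\le CN/h$ for some $s\in I_0$. If $\Pi_L$ denotes the projection onto spherical harmonics of degree at most $L$, it follows that
\begin{equation}\label{eq:tail}
\|(1-\Pi_L)u(s_0)\|\le C\bigl(\kappa+(Lh)^{-1}\bigr)N .
\end{equation}

\medskip\noindent\textbf{Step 3: Transmission of the low modes.} We claim that
\begin{equation}\label{eq:Z}
Z\le C\|u(s_0)\|+C\sqrt\kappa\,N .
\end{equation}
Let $w=\sum c_iw_i$, where $w_i\ge0$ is a bump at scale $h$ supported in $V_i$, with $\int w_i\ge ch^{n-1}$. Then $\|\nabla^lw\|\le Ch^{-l}Z$ for $l\le2$. By \eqref{eq:pc},
\[
\int u(s_1)w\,d\theta\ge cZ^2-C\sqrt\kappa\,NZ .
\]
We test the equation with $\zeta(s)w(\theta)$, where $\zeta=s_1-s$ on $[s_0,s_1]$, $\zeta=\tau(1-(s_0-s)/h)$ on $[s_0-h,s_0]$, and $\zeta=0$ elsewhere. The following four contributions to \eqref{eq:energy} add up to zero. We estimate them using the Cauchy--Schwarz inequality and \eqref{eq:Ebound}.

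\begin{enumerate}[(a)]
\item In the flat region $s\le s_0$, the test function has energy at most $C\tau^2h^{-1}Z^2$. The contribution is $O(\sqrt\kappa NZ)$.
\item On $[s_0,s_1]$ we have $H_s^{-n}=\varrho_5^{\,n}+O(\kappa)$. The term with $s$-derivatives therefore equals
\[
-\varrho_5^{\,n}\int\bigl(u(s_1)-u(s_0)\bigr)w\,d\theta+O(\kappa NZ).
\]
\item On $[s_0,s_1]\setminus I_0$, the angular energy of the test function is at most
\[
C\bigl(\tau^3+\tau'^2h^2/\tau\bigr)\kappa^{-1}h^{-2}Z^2\le C\kappa\tau Z^2 .
\]
The angular term contributes $O(\sqrt\kappa NZ)$.
\item On $I_0$, the angular energy of the test function is at most $C\tau Z^2$, and $H_s^{-n}\A^{-1}$ is a constant multiple of $I$ up to a relative error $O(\kappa)$. Replacing it by this constant costs $O(\kappa NZ)$. We then integrate by parts in $\theta$. By \eqref{eq:Hbounds} and \eqref{eq:osc}, the result is bounded by
\[
C\tau\int_{I_0}\|u(s)\|\,\|\Div(H_{ss}\nabla w)\|\,ds\le CZ\bigl(\|u(s_0)\|+\kappa N\bigr).
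\]
\end{enumerate}
Together these estimates prove \eqref{eq:Z}.

\medskip\noindent\textbf{Step 4: Conclusion.} By Steps 2 and 3,
\[
N\le C\|u(s_0)\|+C\sqrt\kappa N+\sqrt\epsilon .
\]
Choose $L=C_1/h$ with $C_1$ large. Then \eqref{eq:tail} gives
\[
N+\|u(s_0)\|\le C\|\Pi_Lu(s_0)\|+C\sqrt\epsilon .
\]
The function $u$ is harmonic for $\varrho_2<|x|<\varrho_5$. Interior estimates in this shell, \eqref{eq:Ebound} and the maximum principle yield $\|u\|_4\le h^{-C}(N+\|u(s_0)\|)$.

Finally, a coefficient of $u$ of degree $l\le L$ has the form $\alpha|x|^l+\beta|x|^{2-n-l}$ in this shell. Its value at $\varrho_5$ is at most $e^{C/h}$ times the larger of its absolute values at $\varrho_2$ and $\varrho_3$. Hence $\|\Pi_Lu(s_0)\|\le e^{C/h}\|u\|_3$, and \eqref{eq:key} follows after decreasing $c$.
\end{proof}

\section{Small inclusions and recovery of kernels}\label{sec:incl}

By \eqref{eq:firstvar}, a perturbation in a flat region sees a kernel $E$ only through $\Theta E$. We now show that, in the presence of suitable inclusions, $\Theta E$ determines $D_x^2D_y^2E$ quantitatively.

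\subsection{Polarization tensors}

Let $G$ be the fundamental solution of $-\Delta$. Suppose that $S$ is a bounded, symmetric, divergence-free matrix supported in $B(y,r)$. Then $\int S\nabla U\,dx=0$ for all $U\in H^1$. Taylor expansion of $G$ therefore shows that $w=G*\Div(S\nabla U)$ satisfies, for $|x-y|\ge2r$,
\begin{equation}\label{eq:far}
\begin{split}
w(x)={}&-\int S\nabla U(\xi)\cdot D^2G(x-y)(\xi-y)\,d\xi\\
&+O\bigl(r^{2+n/2}|x-y|^{-n-1}\|\nabla U\|_{L^2(B(y,r))}\bigr).
\end{split}
\end{equation}
This formula may be differentiated in $x$.

Call $b\in C_c^\infty(B_1)$ a \emph{profile} if $|D^2b|\le1/2$ in operator norm. For harmonic $v$, let $w_v\in\dot H^1(\R^n)$ solve $-\Delta w_v=\Div(S_b\nabla(v+w_v))$. For symmetric trace-free $Z,Z'$, put $p_Z=\frac12Zx\cdot x$ and
\[
\PP_b(Z,Z')=\int S_b\nabla(p_Z+w_{p_Z})\cdot\nabla p_{Z'}\,dx .
\]
We extend $\PP_b$ complex bilinearly. By a \emph{null vector} we mean $\zeta=(e_1-ie_2)/2$, where $e_1,e_2$ is any real orthonormal pair.

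\begin{lemma}\label{lem:span}
There are profiles $b_1,\dots,b_{n_0}$ such that
\[
|Z|\le C\max_i|\PP_{b_i}(Z,\zeta\otimes\zeta)|
\]
for all complex symmetric trace-free $Z$ and all null vectors $\zeta$.
\end{lemma}

\begin{proof}
Fix $\zeta$ and let $p=\frac12(\zeta\cdot x)^2$. Since $S_b$ is divergence free,
\[
\int S_b\nabla p\cdot\nabla p=\frac1{12}\int S_b:D^2(\zeta\cdot x)^4=0 .
\]
Moreover, $\Div(S_{tb}\nabla p)=-t\,\partial_\zeta^2b+O(t^2)$. Hence
\[
\PP_{tb}(\zeta\otimes\zeta,\zeta\otimes\zeta)=-\frac{t^2}{(2\pi)^n}\int\frac{(\zeta\cdot\xi)^4}{|\xi|^2}\,|\hat b(\xi)|^2\,d\xi+O(t^3).
\]
The integral is nonzero if $b$ is a fixed cutoff times $\cos(\lambda e_1\cdot x)$ with $\lambda$ large. So there is a profile $b$ with $\PP_b(\zeta\otimes\zeta,\zeta\otimes\zeta)\ne0$.

Let $\mathcal Z$ be the space of all $Z$ such that
\[
\PP_b(OZO^T,O\zeta\otimes O\zeta)=0\qquad\text{for all }O\in SO(n).
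\]
By analytic continuation this identity then holds for $O\in SO(n,\mathbb C)$. Thus $\mathcal Z$ is invariant under the stabilizer of the line $\mathbb C\zeta$, which contains a Borel subgroup. For $n\ge3$ the trace-free symmetric matrices form an irreducible representation, with highest weight vector $\zeta\otimes\zeta$. If $\mathcal Z\neq0$, Lie's theorem would give $\zeta\otimes\zeta\in\mathcal Z$, contrary to the choice of $b$. Hence $\mathcal Z=0$.

Since $SO(n)$ acts transitively on null vectors, the same holds for every $\zeta$. The forms $\PP$ of the rotations of $b$ span a finite-dimensional space. We select finitely many rotations spanning this space and conclude by compactness.
\end{proof}

\subsection{Recovery of a kernel from its diagonal}

Let $B'$ be a fixed ball of radius $1/16$ whose center has norm $1/2$.

\begin{proposition}[Inclusions]\label{prop:incl}
For every large integer $k$ there exist $\Psi^{\mathrm i}\in C_c^\infty(B_{1/8})$, finitely many functions $\varphi_\nu\in C_c^\infty(B_{1/4}\setminus\supp\Psi^{\mathrm i})$, and a number $1\le M_0\le k^{Ck}$, with
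\[
|\nabla\Psi^{\mathrm i}|\le e^{-k},\qquad|D^2\Psi^{\mathrm i}|\le\tfrac12,\qquad\|\varphi_\nu\|_{C^m}\le C_mM_0^{m+1},
\]
such that the following holds. If $E$ is a kernel for $|x|^2/2+\Psi^{\mathrm i}$ near $\overline B_1$, with $|E|\le1$ on $B_1\times B_1$ and
\[
\max_\nu\Bigl|\int\varphi_\nu\,\Theta E\,dx\Bigr|\le M_0^{-1},
\]
then $|D_x^2D_y^2E|\le e^{-ck}$ on $B'\times B'$.
\end{proposition}

\begin{proof}
Put $d=k^{-5}$ and $r=k^{-Ak}$. The large constant $A$ is chosen in Step 3, and the constants before that choice do not depend on it. Fix a cube $\mathcal Q\subset B_{1/16}$, and let $y_i$ be the points of $d\mathbb Z^n\cap\mathcal Q$. Assign the profiles of Lemma~\ref{lem:span} periodically to these points, so that the points carrying any one profile are $Cd$-dense in $\mathcal Q$. Denote the profile at $y_i$ by $b^i$, and set
\[
\Psi^{\mathrm i}(x)=\sum_ir^2b^i\bigl((x-y_i)/r\bigr).
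\]
Let $S_i$ be the part of $S_{\Psi^{\mathrm i}}$ supported in $B(y_i,r)$. Consider the annuli
\[
\mathcal R_i=\{\varepsilon d\le|x-y_i|\le2\varepsilon d\},
\]
where the small constant $\varepsilon=\varepsilon(n)$ is also chosen in Step 3.

Let $\varphi_\nu$ be standard mollifiers of radius $r^{n+4}$, centered at an $r^{n+4}$-net of $\bigcup\mathcal R_i$, and let $M_0=r^{-n(n+4)}$. Near the annuli we have $|\nabla\Theta E|\le k^C$, by interior estimates for harmonic functions. The hypothesis therefore implies
\begin{equation}\label{eq:small}
|\Theta E|\le r^{n+3}\qquad\text{on every }\mathcal R_i .
\end{equation}

\medskip\noindent\textbf{Step 1: Expansion of a solution.} Let $u$ be a solution with $|u|\le1$ in $B_1$. Let $\tilde u$ be the harmonic function with the same boundary values, and let $l_i$ be its first-order Taylor polynomial at $y_i$. Since $\Div(S_i\nabla\tilde u)=\Div(S_i\nabla(\tilde u-l_i))$, the energy estimate gives $\|\nabla(u-\tilde u)\|_{L^2}\le k^Cr^{1+n/2}$. Hence
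\[
\|\nabla(u-l_i)\|_{L^2(B(y_i,r))}\le k^Cr^{1+n/2}.
\]
By \eqref{eq:far}, the function $w_i=G*\Div(S_i\nabla u)$ is $O(k^Cr^{n+2})$ for $|x-y_i|\ge\varepsilon d/2$.

The function $u_0=u-\sum w_i$ is harmonic and bounded by $2$ in $B_1$. The function $u_i=u-w_i$ is harmonic in $B(y_i,d/2)$, and there $u_i-u_0=O(k^Cr^{n+2})$. Now $w_i$ is the field scattered by the single inclusion at $y_i$ for the incident field $u_i$. The affine part of $u_i$ does not scatter, and its cubic Taylor remainder contributes $O(k^Cr^{n+3})$. By \eqref{eq:far} and scaling,
\[
u=u_i-r^{n+2}\,\PP_{b^i}\bigl(D^2u_0(y_i),D^2G(\cdot-y_i)\bigr)+O(k^Cr^{n+3})\quad\text{in }C^2(\mathcal R_i).
\]

\medskip\noindent\textbf{Step 2: Expansion of $\Theta E$.} The maps $u\mapsto u_0$ and $u\mapsto u_i$ are linear. Applying them in both variables of $E$ gives separately harmonic functions $E_0$ and $E_i$. For $y_i+z\in\mathcal R_i$ we obtain
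\begin{equation}\label{eq:expansion}
\Theta E(y_i+z)=A_i(z)+r^{n+2}|z|^{-n-6}F_i(z)+O(k^Cr^{n+3}),
\end{equation}
where $A_i(z)=\Theta E_i(y_i+z)$ and
\[
F_i(z)=-2|z|^{n+6}\sum_{p,q}\PP_{b^i}\bigl(D_y^2\partial_{x_p}\partial_{x_q}E_0(y_i+z,y_i),\,D^2\partial_p\partial_qG(z)\bigr).
\]
The tensor $|z|^{n+6}D^4G(z)$ is a polynomial. On the complex cone $z\cdot z=0$ it equals $c_nz^{\otimes4}$, with $c_n\ne0$. Hence $A_i$ and $F_i$ extend holomorphically to $|z|\le c_0d$, where they are bounded by $k^C$. For a null vector $\zeta$,
\begin{equation}\label{eq:null}
F_i(t\zeta)=-2c_nt^4\,\PP_{b^i}\bigl(D_y^2\partial_{\zeta,x}^2E_0(y_i+t\zeta,y_i),\,\zeta\otimes\zeta\bigr).
\end{equation}

\medskip\noindent\textbf{Step 3: Separating the singular part.} Fix $\zeta$ and $2\le m\le k$. For a holomorphic function $F$, put
\[
\widehat F(\rho)=\frac{\rho^{-m-2}}{2\pi}\int_0^{2\pi}F\bigl(\rho(e^{i\phi}\zeta+e^{-i\phi}\bar\zeta)\bigr)e^{-i(m+2)\phi}\,d\phi .
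\]
This is holomorphic in $\rho$, and $\widehat F(0)=\partial_\zeta^{m+2}F(0)/(m+2)!$. The function
\[
g(\rho)=\rho^{n+6}\widehat{A_i}(\rho)+r^{n+2}\widehat{F_i}(\rho)
\]
is bounded by $k^{Ck}$ for $|\rho|\le c_0d$. By \eqref{eq:small} and \eqref{eq:expansion}, it is bounded by $k^{Ck}r^{n+3}$ on the segment $[\varepsilon d,2\varepsilon d]$.

As $\varepsilon\to0$, the harmonic measure of this segment in the disc $|\rho|<c_0d$, seen from the origin, tends to one. Fix $\varepsilon$ so that it exceeds $(n+\frac52)/(n+3)$. The two-constants theorem gives
\[
r^{n+2}|\widehat{F_i}(0)|=|g(0)|\le k^{Ck}r^{n+5/2}.
\]
For a profile $b$, define
\[
f_b(y)=\frac1{m!}\,\PP_b\bigl(D_y^2\partial_{\zeta,x}^mE_0(y,y),\,\zeta\otimes\zeta\bigr).
\]
By \eqref{eq:null}, we can choose $A$ so that $|f_{b^i}(y_i)|\le k^{-2k}$ for all $i$, $m$ and $\zeta$.

\medskip\noindent\textbf{Step 4: From the lattice to an open set.} Each $f_b$ is holomorphic and bounded by $C^k$ in a fixed complex neighborhood of $\mathcal Q$. On $\mathcal Q$ it is therefore within $C^ke^{-ck^2}$ of a polynomial of degree $k^2$. By Markov's inequality, the supremum of such a polynomial on $\mathcal Q$ is at most twice its maximum on any $Ck^{-5}$-dense subset. Hence $|f_b|\le Ck^{-2k}$ on $\mathcal Q$ for all the profiles $b$ of Lemma~\ref{lem:span}. That lemma gives
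\[
\frac1{m!}\,\bigl|\partial^m_{\zeta,x}D_y^2E_0(y,y)\bigr|\le Ck^{-2k}\qquad(y\in\mathcal Q,\ 2\le m\le k).
\]

A harmonic homogeneous polynomial $v$ of degree $m$ satisfies $\sup_{S^{n-1}}|v|\le C^m\sup_\zeta|v(\zeta)|$. Indeed, by Schur's lemma the $L^2$ norms of $v$ on the sphere and on the null vectors are proportional. The example $(x_1+ix_2)^m$ bounds the ratio by $C^m$, and passing from the $L^2$ norm on the sphere to the supremum costs a power of $m$.

We apply this to the Taylor series of $x\mapsto D_y^2E_0(x,y)$ at $x=y$. Its terms of degree $m>k$ are bounded by $C^m|x-y|^m$. Thus
\[
|D_x^2D_y^2E_0(x,y)|\le Ce^{-k}\qquad\text{for }y\in\mathcal Q,\ |x-y|\le c .
\]
The three-ball inequality for harmonic functions, applied in each variable, gives $|D_x^2D_y^2E_0|\le Ce^{-ck}$ on $B'\times B'$. Since $E-E_0=O(k^Cr^{n+2})$ in a fixed neighborhood of this set, the proof is complete.
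\end{proof}

\section{Cancellation in one layer}\label{sec:step}

We keep the parameters \eqref{eq:param} and put
\begin{equation}\label{eq:kM}
k=\bigl\lceil h^{-1}e^{C_1/\ell}\bigr\rceil,\qquad M=k^{C_2k},\qquad\eta=e^{-c_1\ell/(h\sqrt\kappa)},
\end{equation}
where $C_1,C_2$ are large and $c_1$ is small, depending only on $n$.

Transplant $\Psi^{\mathrm i}$ and the functions $\varphi_\nu$ to a ball $B(x_0,\ell/2)$ with $|x_0|=\varrho_1$, by the scaling $\varphi\mapsto(\ell/2)^2\varphi(2(\cdot-x_0)/\ell)$. We keep their names, and we have $\|\varphi_\nu\|_{C^m}\le C_mM^{m+1}$. Put
\[
\Psi=\Psi^{\mathrm f}+\Psi^{\mathrm i}.
\]
A function $\Phi$ is called \emph{adapted} if it is regular on $B_{\varrho_{10}}$ and equals $|x|^2/2+\Psi$ for $\varrho_0\le|x|\le\varrho_{10}$.

For adapted $\Phi$ we use the norm \eqref{eq:norm} with $R=\varrho_{10}$ and $R'=\varrho_2$. For a real vector $t=(t_\nu)$ we write
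\[
|t|=\sum|t_\nu|,\qquad\varphi_t=\sum t_\nu\varphi_\nu,\qquad\mathcal L_t(u,v)=\int\varphi_t\,D^2u:D^2v\,dx .
\]

\begin{proposition}[Approximate surjectivity]\label{prop:surj}
Let $\Phi$ be adapted. Let $e$ be a symmetric form on the solutions in $H^1(B_{\varrho_{10}})$ which annihilates affine functions and satisfies $\|e\|<\infty$. Then there is $t$ with $|t|\le M\|e\|$ such that, for all such solutions,
\[
|e(u,u)-\mathcal L_t(u,u)|\le\eta\,\|e\|\,\E_\Phi(u;B_{\varrho_{10}}).
\]
\end{proposition}

\begin{proof}
Fix a simplex in $B_{1/2}$, and call a solution \emph{normalized} if it vanishes at the vertices. Every solution is a normalized one plus an affine function. Let $E$ be a kernel formed from normalized solutions, and put $\Theta^*(E)=\max_\nu|\int\varphi_\nu\Theta E|$.

\medskip\noindent\textbf{Step 1: Observability.} Suppose that $\|E\|_4\le1$ and $\Theta^*(E)\le\ell^CM_0^{-1}$. By Proposition~\ref{prop:incl}, $|D_x^2D_y^2E|\le C\ell^{-4}e^{-ck}$ on the square of a ball of radius comparable to $\ell$.

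Every point of $\partial B_{\varrho_3}$ is joined to this ball by a chain of $O(1/\ell)$ balls of radius $c\ell$ in the flat part of $\{\varrho_0<|x|<\varrho_4\}$. The three-ball inequality, applied in each variable, yields
\[
|D_x^2D_y^2E|\le C\ell^{-4}\exp\bigl(-ke^{-C/\ell}\bigr)\qquad\text{on }\partial B_{\varrho_3}\times\partial B_{\varrho_3}.
\]

A normalized solution satisfies $\|u\|_3\le C\sup_{\partial B_{\varrho_3}}|D^2u|$. To see this, integrate twice along the sphere to approximate $u$ there by an affine function. By the maximum principle the approximation holds in the whole ball, and evaluation at the vertices bounds the affine function.

Consequently $\|E\|_3\le\epsilon_1:=C\ell^{-4}\exp(-ke^{-C/\ell})$. By homogeneity, and since $\|E\|_3\le\|E\|_4$, every $E$ satisfies
\[
\|E\|_3\le\ell^{-C}M_0\,\Theta^*(E)+\epsilon_1\|E\|_4 .
\]
On the other hand, \eqref{eq:key} in each variable gives
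\[
\|E\|_4\le e^{2C/h}\|E\|_3+2e^{C/h}e^{-c\ell/(h\sqrt\kappa)}\|E\|_9 .
\]
If $C_1$ is large, then $\epsilon_1e^{2C/h}\le1/4$, and we arrive at
\begin{equation}\label{eq:obs}
\|E\|_3\le2\ell^{-C}M_0\,\Theta^*(E)+e^{-c\ell/(h\sqrt\kappa)}\|E\|_9 .
\end{equation}

\medskip\noindent\textbf{Step 2: Action of $e$ on kernels.} Let $\mathcal R=\{\varrho_2<|x|<\varrho_2+\ell/4\}$. Caccioppoli's inequality, with a cutoff that varies only in the flat shell $\mathcal R$, gives $\E_\Phi(u;B_{\varrho_2})\le C\ell^{-2}\|u\|^2_{L^2(\mathcal R)}$. Hence
\[
e(u,v)=\langle Wu,v\rangle_{L^2(\mathcal R)}
\]
for an operator $W$ of norm at most $C\ell^{-2}\|e\|$. On $\mathcal R$, the solutions are reproduced by convolution with a radial mollifier of radius $\ell/4$. So $e$ is given by integration against a function on $B_{\varrho_3}\times B_{\varrho_3}$ which is bounded by $\ell^{-C}\|e\|$. In particular,
\begin{equation}\label{eq:eE}
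|e(E)|\le\ell^{-C}\|e\|\,\|E\|_3 .
\end{equation}

\medskip\noindent\textbf{Step 3: Duality.} By \eqref{eq:obs} and \eqref{eq:eE}, the functional $E\mapsto e(E)$ is dominated by a sum of two seminorms. The Hahn--Banach theorem provides $t$ with $|t|\le M\|e\|$ and
\[
\Bigl|e(E)-\int\varphi_t\,\Theta E\Bigr|\le\ell^{-C}e^{-c\ell/(h\sqrt\kappa)}\|e\|\,\|E\|_9 .
\]
Let $u$ be any solution and let $\tilde u$ be its normalization. Interior estimates in the flat shell $\{\varrho_8<|x|<\varrho_{10}\}$ and the maximum principle give $\|\tilde u\|_9^2\le\ell^{-C}\E_\Phi(u;B_{\varrho_{10}})$. We take $E=\tilde u\otimes\tilde u$ and use that both forms annihilate affine functions.
\end{proof}

\begin{proposition}[One step]\label{prop:step}
Let $\Phi_1,\Phi_2$ be adapted, and suppose that
\[
|Q^{\varrho_0}_{\Phi_1}-Q^{\varrho_0}_{\Phi_2}|\le\delta\,Q^{\varrho_0}_{\Phi_2},\qquad\delta\le M^{-9}.
\]
Then there is $t$ with $|t|\le4M\delta$ such that $\Phi_2+\varphi_t$ is regular and
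\[
|Q^{\varrho_{10}}_{\Phi_1}-Q^{\varrho_{10}}_{\Phi_2+\varphi_t}|\le8\eta\delta\,Q^{\varrho_{10}}_{\Phi_2+\varphi_t}.
\]
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:pert} at $\Phi_2$. Let $\beta$ be the form $Q^{\varrho_0}_{\Phi_1}-Q^{\varrho_0}_{\Phi_2}$ acting on traces on $\partial B_{\varrho_0}$. Then $\|\beta\|\le\delta$. The form $\beta$ annihilates affine functions, because these solve both equations with the same conormal derivative. Let
\[
\beta_t(u,v)=\int S_{\varphi_t}\nabla u\cdot\nabla v\,dx,
\]
which also annihilates affine functions. Since $\Phi_2$ is flat near $\supp\varphi_t$, we have
\[
T(\beta)=Q^{\varrho_{10}}_{\Phi_1}-Q^{\varrho_{10}}_{\Phi_2},\qquad T(\beta_t)=Q^{\varrho_{10}}_{\Phi_2+\varphi_t}-Q^{\varrho_{10}}_{\Phi_2}.
\]
For $|t|\le4M\delta$ we have $|D^2\varphi_t|\le CM^4\delta$, which is small. By \eqref{eq:firstvar} and Lemma~\ref{lem:pert}, $T(\beta_t)=\mathcal L_t+\mathcal N_t$, where
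\[
\|\mathcal N_t-\mathcal N_{t'}\|\le CM^7\delta\,|t-t'|\qquad\text{for }|t|,|t'|\le4M\delta .
\]

Start with $t^0=0$ and $e_0=T(\beta)$. Given $e_j$, let $t^{j+1}-t^j$ be the vector provided by Proposition~\ref{prop:surj}, and set $e_{j+1}=\mathcal N_{t^j}-\mathcal N_{t^{j+1}}$. Since $CM^8\delta\le1/2$, induction gives $\|e_j\|\le2^{1-j}\delta$ and $|t^j|\le4M\delta$. The vectors $t^j$ converge to some $t$, and
\[
T(\beta)-T(\beta_t)=\sum_j\bigl(e_j-\mathcal L_{t^{j+1}-t^j}\bigr).
\]
The right-hand side is bounded by $4\eta\delta\,Q^{\varrho_{10}}_{\Phi_2}\le8\eta\delta\,Q^{\varrho_{10}}_{\Phi_2+\varphi_t}$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]\leavevmode

\medskip\noindent\textbf{Step 1: Reduction to a flat background.} Using a cutoff, replace $\Phi_0$ in a very small ball inside $B$ by its second-order Taylor polynomial. The change is small in $C^2$. Affine changes of variables, multiplication of $\Phi$ by a positive constant and addition of affine functions only multiply the energy by a constant. We may therefore assume that $\Phi_0$ is flat in $B_2$, with $B_2\Subset B$. We take $D=B_1$ and $B_*=B_{1/2}$.

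\medskip\noindent\textbf{Step 2: The background.} For $j\ge j_0$, with $j_0$ large, set
\[
\ell_j=j^{-2},\qquad\kappa_j=e^{-j^{9/2}},\qquad h_j=e^{-j^5},\qquad R_j=1-10\sum_{i\ge j}\ell_i .
\]
Then \eqref{eq:param} holds with $\varrho_0=R_j$ and $\varrho_{10}=R_{j+1}$. Let $\Psi_j$, $M_j$ and $\eta_j$ be the corresponding objects from Section~\ref{sec:step}. By \eqref{eq:kM},
\[
\log M_{j+1}\le e^{j^5+Cj^4},\qquad\log(1/\eta_j)\ge e^{j^5+j^{9/2}/3}.
\]
Consequently, if $j_0$ is large,
\begin{equation}\label{eq:gain}
8\eta_j\le M_{j+1}^{-j-1}\qquad\text{for all }j\ge j_0 .
\end{equation}
Define
\[
\Phi=\Phi_0+\sum_{j\ge j_0}\Psi_j .
\]

The functions $\Psi_j$ are compactly supported in the disjoint shells $U_j=\{R_j<|x|<R_{j+1}\}$. They satisfy $|\nabla\Psi_j|\le Ch_j/\kappa_j$ and $|D^2\Psi_j|\le C\kappa_j^{-4}$. Thus $\|\Psi_j\|_{C^{1,\alpha}}\le Ch_j^{1-\alpha}\kappa_j^{-4}$, and the sum is small in $C^{1,\alpha}$ for large $j_0$. To obtain \eqref{eq:modulus}, use the bound on $D^2\Psi_j$ when $j^5\le2|\log|x-y||$, and the bound on $\nabla\Psi_j$ otherwise.

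The partial sums are regular and converge to $\Phi$ in $C^1$. So $\Phi$ is convex, and it is strictly convex because its Hessian is positive definite off $\partial B_1$. Since minors of the Hessian are null Lagrangians,
\[
\int_{U_j}D^2\Phi=\int_{U_j}\C_\Phi=|U_j|\,I,\qquad\int_{U_j}\det D^2\Phi=|U_j| .
\]
The integrands are nonnegative. Hence the Hessians, cofactor matrices and determinants of the partial sums converge in $L^1$. This proves the remaining assertions of (i).

\medskip\noindent\textbf{Step 3: The iteration.} Let $\varphi_0\in C_c^\infty(B_{1/2})$ be small in $C^2$. Put $\Phi^{(j_0)}=\Phi+\varphi_0$ and $\delta_{j_0}=C\|\varphi_0\|_{C^2}$. Comparing energies, we see that
\begin{equation}\label{eq:ind}
|Q^{R_j}_\Phi-Q^{R_j}_{\Phi^{(j)}}|\le\delta_j\,Q^{R_j}_{\Phi^{(j)}},\qquad\delta_j\le M_j^{-9},\qquad\Phi^{(j)}=\Phi\ \text{ outside }B_{R_j}
\end{equation}
holds for $j=j_0$, provided that $\delta_*$ is small.

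Suppose that \eqref{eq:ind} holds for some $j$. Proposition~\ref{prop:step} gives a function $\varphi_j$, supported in the flat part of $U_j$, such that $\Phi^{(j+1)}=\Phi^{(j)}+\varphi_j$ satisfies the first inequality in \eqref{eq:ind} with $\delta_{j+1}=8\eta_j\delta_j$. By \eqref{eq:gain}, $\delta_{j+1}\le M_{j+1}^{-j-1}\delta_{j_0}$, so the induction continues.

Moreover, $\|\varphi_j\|_{C^m}\le C_mM_j^{m+2}\delta_j$. Therefore
\[
\varphi=\varphi_0+\sum_{j\ge j_0}\varphi_j
\]
converges in every $C^m$ and obeys the bounds in (ii). Each term is supported where $\Phi$ is flat. Hence $\frac12D^2\Phi\le D^2(\Phi+\varphi)\le2D^2\Phi$ almost everywhere, and the argument of Step 2 shows that $\Phi+\varphi$ is strictly convex and satisfies (i).

\medskip\noindent\textbf{Step 4: Equality of the DN maps.} By \eqref{eq:ind} and Lemma~\ref{lem:glue},
\[
|Q^\Omega_\Phi-Q^\Omega_{\Phi^{(j)}}|\le\delta_j\,Q^\Omega_{\Phi^{(j)}} .
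\]
The matrices $\C_{\Phi^{(j)}}$ and $\C_{\Phi+\varphi}$ differ only in the flat regions, where their difference tends to zero uniformly. Thus
\[
(1-o(1))\,\C_{\Phi+\varphi}\le\C_{\Phi^{(j)}}\le(1+o(1))\,\C_{\Phi+\varphi},
\]
and $Q^\Omega_{\Phi^{(j)}}\to Q^\Omega_{\Phi+\varphi}$. Letting $j\to\infty$, we conclude that $\Lambda_{\Phi+\varphi}=\Lambda_\Phi$.
\end{proof}

\begin{remark}[Choice of the energy space]
The conclusion does not depend on the use of Lipschitz functions in \eqref{eq:DN}. Step 4 only replaces competitors inside the balls $B_{R_j}$, where the coefficients are regular, and compares energies pointwise. It applies without change if one admits all $W^{1,1}$ functions of finite energy.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:source} and Proposition~\ref{prop:smooth}]
We first recall the rigidity argument of \cite{UZ}. Let $\C_1,\C_2$ be integrable, divergence free and positive definite almost everywhere. Suppose that $\C_2=F_*\C_1$ for a bi-Lipschitz map $F$ fixing $\partial\Omega$. For either conductivity, a coordinate function is the unique Lipschitz minimizer of the energy with its own boundary values. By a change of variables, $F^k$ minimizes the $\C_1$-energy with boundary values $x^k$. Hence $F=\mathrm{Id}$ and $\C_1=\C_2$. Recall also that a positive definite matrix is determined by its cofactor matrix.

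In Corollary~\ref{cor:source} the two Hessians differ in $B_*$, so there is no such $F$. If the two sources agreed in $B_*$, the comparison principle for the Monge--Amp\`ere equation would give $\varphi_0=0$.

For Proposition~\ref{prop:smooth}, write $\C_{\Phi_i}=\sqrt{\det g_i}\,g_i^{-1}$ with smooth metrics $g_i$. By \cite[Corollary~1.2]{OAI1}, two smooth metrics on a compact connected manifold with boundary of dimension at least three, which have the same Dirichlet energies for all smooth boundary values, are related by a diffeomorphism fixing the boundary. The rigidity argument completes the proof.
\end{proof}

\subsection{Outlook}

The inclusions of Section~\ref{sec:incl} are uniformly elliptic, and the corrections $\varphi_j$ sum to a smooth function. Ellipticity degenerates only in the filters, where \eqref{eq:gain} requires $\kappa_j\to0$. We do not know whether a counterexample exists with $\Phi\in W^{2,\infty}$ uniformly convex, or with $\det D^2\Phi$ bounded between positive constants. We also make no claim that the exponent $9/10$ in \eqref{eq:modulus} is optimal.

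\begin{thebibliography}{CFKU26}

\bibitem[AK07]{AK} H. Ammari and H. Kang, \emph{Polarization and moment tensors}, Applied Mathematical Sciences 162, Springer, 2007.

\bibitem[ALP16]{ALP} K. Astala, M. Lassas and L. P\"aiv\"arinta, \emph{The borderlines of invisibility and visibility in Calder\'on's inverse problem}, Anal. PDE 9 (2016), 43--98.

\bibitem[CFKU26]{CFKU} C. I. C\^arstea, A. Feizmohammadi, K. Krupchyk and G. Uhlmann, \emph{The anisotropic Calder\'on problem and its linearizations from local boundary measurements}, arXiv:2612.32591.

\bibitem[CG26]{CG} C. I. C\^arstea and T. Ghosh, \emph{An inverse source problem for the Monge--Amp\`ere equation from large boundary data}, arXiv:2606.07064.

\bibitem[GLU03]{GLU} A. Greenleaf, M. Lassas and G. Uhlmann, \emph{On nonuniqueness for Calder\'on's inverse problem}, Math. Res. Lett. 10 (2003), 685--693.

\bibitem[HL00]{HL} R. Hempel and K. Lienau, \emph{Spectral properties of periodic media in the large coupling limit}, Comm. Partial Differential Equations 25 (2000), 1445--1470.

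\bibitem[LL25]{LL} T. Liimatainen and Y.-H. Lin, \emph{An inverse problem for the Monge--Amp\`ere equation}, arXiv:2510.11572.

\bibitem[LR95]{LR} G. Lebeau and L. Robbiano, \emph{Contr\^ole exact de l'\'equation de la chaleur}, Comm. Partial Differential Equations 20 (1995), 335--356.

\bibitem[Ope26a]{OAI1} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint, September 2026, github.com/openai/math.

\bibitem[Ope26b]{OAI2} OpenAI, \emph{Nonuniqueness for bounded measurable scalar conductivities in three dimensions}, preprint, September 2026, github.com/openai/math.

\bibitem[UZ26a]{UZ} G. Uhlmann and P. Zimmermann, \emph{Inverse problems for the Monge--Amp\`ere equation: linearization and nonlinear recovery}, arXiv:2606.13939.

\bibitem[UZ26b]{UZ2} G. Uhlmann and P. Zimmermann, \emph{Recovery of rough sources in the inverse Monge--Amp\`ere problem}, arXiv:2610.17519.

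\end{thebibliography}

\end{document}
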